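\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{charter}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\textsc{Proof}\quad}{\hfill$\blacksquare$\medskip}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Kh}{\mathsf{K\!h}}
\newcommand{\KhP}{\mathbf{KhP}}
\newcommand{\IKhP}{\mathbf{IKhP}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\dm}[1]{\langle\mathsf{#1}\rangle}
\newcommand{\bx}[1]{[\mathsf{#1}]}
\newcommand{\su}[1]{{\cdot}\mathsf{#1}}
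\newcommand{\ax}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Bag}{\mathrm{Bag}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\size}{\mathrm{size}}

\begin{document}

\title{A Finitely Axiomatizable Canonical Logic of Knowing How\\ That Is Not Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely axiomatizable modal logic that is canonical but is not determined by any first-order definable class of Kripke frames. This settles the finitely axiomatizable case of Fine's canonicity problem, which was left open by the counterexamples of Goldblatt, Hodkinson and Venema. The logic extends Grzegorczyk's logic, has finite depth, and is decidable. Moreover, its intuitionistic fragment is a finitely axiomatizable intermediate logic that is canonical and not elementary. The construction is phrased using the interpretation of inquisitive support as \textit{knowing how}, due to Wang, Wang and Wang, in which a single resolution has to work throughout an information state. Our main axiom is a pigeonhole principle stated in this \textit{de re} form. A graded version of the disjunction property for knowing how then does the work that previously took infinitely many axioms.
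\end{abstract}

\section{Introduction}

\textit{Canonicity} is the most common reason for a modal logic to be Kripke complete: if the logic is valid on its canonical frame, then this frame refutes exactly the non-theorems. There are two ways of looking at this property. On the \textit{algebraic} view, it is the preservation of equations under canonical extensions. On the \textit{model-theoretic} view, it is a by-product of first-order definability, since Fine \cite{Fine75} proved that every logic determined by an elementary class of frames is canonical. Fine asked whether the converse holds, that is, whether the second view accounts for all instances of the first.

Three decades later, Goldblatt, Hodkinson and Venema \cite{GHV04,GHV03} gave a negative answer. Their counterexamples are given by infinite lists of axioms, and canonicity is proved for the list as a whole. This is a real restriction, since a canonical logic need not have any axiomatization by canonical formulas \cite{HV05}. They left open the version of Fine's question that concerns \textit{formulas}:
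\begin{quote}
Is every finitely axiomatizable canonical logic determined by an elementary class of frames?
\end{quote}
To our knowledge this question has remained open, and so has Fine's original question for extensions of $\mathbf{S4}$ and for intermediate logics. We answer all three negatively with one construction.

\medskip

Our terminology comes from the epistemic interpretation of inquisitive logic \cite{CR11} given by Wang, Wang and Wang \cite{WWW22}. There, each possible world has a set of \textit{resolutions} for an issue, and an information state supports the issue if some resolution is shared by all of its worlds. This is \textit{knowing how} to resolve the issue. It is stronger than \textit{knowing that} the issue is resolvable, which lets the resolution vary with the world. Knowledge-how persists when a state shrinks. Consequently, two states on which two different know-how claims fail can be merged into one state on which both fail. This is how the \textit{disjunction property} is proved in \cite{WWW22}.

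We state the pigeonhole principle in these terms. Suppose that each world is to receive a name of its own, and that there is one name too few. Stated \textit{de dicto}, the principle says that no consistent set of answers names every world. Our main axiom says instead that no consistent set of answers contains a resolution for every \textit{small state}. The two statements agree on the intended finite frames, but the \textit{de re} form behaves better on descriptive frames. A resolution is a single point, so its content is a closed set, and it can be enlarged to a consistent admissible set. By compactness, any counterexample to the axiom yields finitely many admissible sets that serve the small states between them. The disjunction property lets us discard half of these sets at the price of halving the states. When one set is left, we glue its resolutions together to return to the original states, and obtain an admissible counterexample. Each of these moves needs only a few Sahlqvist axioms, however often it is repeated.

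\medskip

The contributions of the paper are the following:
\begin{itemize}
\item We define a monomodal logic $\KhP$ (\textit{knowing how and pigeonholes}) by finitely many explicit axioms, and prove that it is canonical.
\item We prove that $\KhP$ is not determined by any elementary class of frames.
\item We show that $\KhP$ is a decidable extension of $\Grz$ of finite depth, and that its intuitionistic fragment is also finitely axiomatizable, canonical and not elementary.
\end{itemize}

\paragraph{Structure of the paper} Section \ref{sec.pre} fixes the terminology and states the results we use. Section \ref{sec.logic} introduces the logic and its intended finite frames. Canonicity is proved in Section \ref{sec.can} and the failure of elementarity in Section \ref{sec.elem}. Section \ref{sec.int} transfers the result to intermediate logics. Section \ref{sec.rel} compares the construction with earlier work, and Section \ref{sec.conc} lists some further questions.

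\section{Preliminaries: Canonicity and elementarity}\label{sec.pre}

We follow \cite{BRV01,CZ97}. All modal logics are normal. In a Kripke frame $\F=\langle W,R\rangle$ we say that $x$ \textit{sees} $y$ if $xRy$, and write $R[x]$ for the set of points that $x$ sees. A \textit{p-morphism} between frames is a map $\pi$ such that $\pi[R[x]]=R'[\pi(x)]$ for all $x$.

\begin{definition}[Descriptive frame]
A \emph{descriptive frame} is a triple $\langle W,R,\Adm\rangle$ where:
\begin{itemize}
\item $\Adm$ is the algebra of clopen sets of a compact, Hausdorff, zero-dimensional topology on $W$;
\item $R[x]$ is closed for each $x$, and $\{x\mid R[x]\cap B\neq\emptyset\}\in\Adm$ for each $B\in\Adm$.
\end{itemize}
The sets in $\Adm$, and the valuations with values in $\Adm$, are called \emph{admissible}. A formula is valid on the descriptive frame if it is true everywhere under all admissible valuations. With several modalities, the second condition is imposed on each relation.
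\end{definition}

\begin{definition}[Canonical and elementary logics]
A logic is \emph{canonical} if it is valid on the underlying Kripke frame of every descriptive frame on which it is valid. It is \emph{elementary} if it is the set of formulas valid on some class of Kripke frames that is axiomatized by a (possibly infinite) set of first-order sentences.
\end{definition}

A canonical logic in this sense is valid on its canonical frame over any set of variables. Note that the class in the second definition need not consist of \textit{all} frames for the logic. To show that a logic is not elementary, we have to exclude every candidate class.

A \textit{boxed atom} is a variable preceded by zero or more boxes. A \textit{Sahlqvist antecedent} is built from $\top$, boxed atoms and negative formulas by conjunctions and diamonds. A \textit{Sahlqvist formula} is built by boxes and conjunctions from implications with a Sahlqvist antecedent and a positive consequent. We need the local, polymodal form of Sahlqvist's theorem.

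\begin{theorem}[{\cite{SV89}; cf.\ \cite[Section 5.6]{BRV01}}]\label{thm.sahl}
If a Sahlqvist formula is true at a point of a descriptive frame under all admissible valuations, then it is true there under all valuations.
\end{theorem}

\begin{lemma}[Jankov--Fine formulas \cite{Fine74,BRV01}]\label{lem.jf}
For each finite rooted poset $\F$ there is a formula $\delta_\F$, satisfiable on $\F$, with the following property. If $\delta_\F$ is satisfiable at a point $x$ of a reflexive transitive frame, then there is a p-morphism from the subframe $R[x]$ onto $\F$.
\end{lemma}

For intermediate logics, canonicity and elementarity are defined in the same way, using posets and valuations in upsets. The descriptive frames are then the \textit{Esakia spaces}, i.e., descriptive frames whose relation is a partial order. Let $T$ be the G\"odel translation, and let $\Grz$ be Grzegorczyk's logic.

\begin{theorem}[Blok, Esakia; {cf.\ \cite[Chapters 3 and 9]{CZ97}, \cite{Esakia}}]\label{thm.be}\
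\begin{enumerate}
\item The map $L\mapsto\Grz\oplus T[L]$ is a bijection from the extensions of intuitionistic logic $\IPC$ onto the normal extensions of $\Grz$. Its inverse is $M\mapsto\{\alpha\mid T(\alpha)\in M\}$.
\item $\Grz$ is valid on every Esakia space, viewed as a modal descriptive frame, and on every poset without infinite ascending chains.
\end{enumerate}
\end{theorem}

\section{A logic of knowing how and pigeonholes}\label{sec.logic}

We want to speak about states, resolutions and a few other kinds of objects with only one reflexive and transitive modality. We first explain how to tell these objects apart, and then give the axioms and the intended frames.

\subsection{Language and frames}

A point $x$ of a poset is \textit{final} if $R[x]=\{x\}$.

\begin{definition}[Basic frame]
The \emph{size} of a point in a poset is the number of final points it sees. A \emph{basic frame} is a poset in which every chain has at most $15$ points and every point has size at most $15$.
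\end{definition}

Let $\theta_0=\top$ and $\theta_{k+1}=p_{k+1}\land\Diamond(\neg p_{k+1}\land\theta_k)$. Consider the following Sahlqvist formulas:
\[
\ax{DEPTH}:\ \ \theta_{15}\to\bot
\qquad\qquad
\ax{WIDTH}:\ \ \bigwedge_{0\le i\le 15}\Diamond\Box p_i\to\bigvee_{0\le i<j\le 15}\Diamond(p_i\land p_j).
\]

\begin{proposition}\label{prop.basic}
A reflexive transitive frame validates $\ax{DEPTH}$ and $\ax{WIDTH}$ iff it is basic.
\end{proposition}
\begin{proof}
The formula $\theta_k$ is satisfiable at $x$ iff there is a path of $k$ steps from $x$ whose consecutive points are distinct. Thus $\ax{DEPTH}$ excludes exactly the proper clusters and the chains of $16$ points. It follows that every point sees a final point. $\ax{WIDTH}$ says that among any $16$ successors of a point, two have a common successor. This holds iff the point sees at most $15$ final points.
\end{proof}

We use the sizes $2,\dots,14$ as \textit{sorts}, and name them as follows. The last column describes the intended frames. It is not an assumption about basic frames in general.
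\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Size & Name & Points & They are meant to see\\
\hline
2 & $\mathsf{a}$ & answers & \\
3 & $\mathsf{c}$ & clashes & two incompatible answers\\
4 & $\mathsf{r}$ & resolutions & the answers they consist of\\
5, 6, 7 & $\mathsf{e_0},\mathsf{e_1},\mathsf{e_2}$ & issues & their resolutions\\
8 & $\mathsf{s}$ & states & their own issue and those of their two halves\\
9 & $\mathsf{b}$ & bags & some answers\\
10 & $\mathsf{n}$ & ranks & the states up to a given bound, and a bag\\
11, 12, 13 & $\mathsf{h},\mathsf{l},\mathsf{t}$ & high, low and top pointers & one rank\\
14 & $\mathsf{u}$ & steps & one high pointer and some low pointers\\
\hline
\end{tabular}
\end{center}

\begin{definition}[Sorted language $\SL$]
With $\sigma$ ranging over the thirteen sorts, the language $\SL$ is given by:
\[\phi::=p\mid\bot\mid(\phi\to\phi)\mid[\sigma]\phi.\]
We write $\langle\sigma\rangle$ for $\neg[\sigma]\neg$. For a word $\tau$ of sorts, $[\tau]$ and $\langle\tau\rangle$ are the corresponding strings of modalities. For $i\le 2$ we write $\Kh_i\phi$ for $\dm{e_i r}\bx{a}\phi$.
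\end{definition}

In a basic frame, let $y{\cdot}\sigma$ be the set of points of size $\sigma$ seen by $y$. For a word $\tau$, let $y{\cdot}\tau$ be obtained by composing these relations from left to right. The modality $[\sigma]$ quantifies over $y{\cdot}\sigma$. We use the abbreviations
\[\Ans(y)=y\su{a},\qquad \Res_i(s)=s\su{e_i r},\qquad \St(\rho)=\rho\su{s},\qquad \Bag(\rho)=\rho\su{ba}.\]
Using a set $B$ of points in place of a variable that denotes it, we obtain:
\[\begin{array}{|lcl|}
\hline
s\vDash\Kh_i B&\iff&\text{there is a } y\in\Res_i(s)\text{ such that }\Ans(y)\subseteq B\\
\hline
\end{array}\]
So $\Kh_0B$ says that the answers in $B$ make up a resolution for the state. Similarly, $\Kh_1B$ and $\Kh_2B$ say this about its two halves.

To return to the language with a single $\Box$, we reserve variables $z_1,\dots,z_{15}$ that are not used in $\SL$, and put
\begin{align*}
\gamma&=\bigwedge_{1\le i\le15}\Diamond\Box\Bigl(z_i\land\bigwedge_{j\neq i}\neg z_j\Bigr),\\
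\size_k&=\bigvee_{I\subseteq\{1,\dots,15\},\ |I|=k}\Bigl(\bigwedge_{i\in I}\Diamond\Box z_i\land\bigwedge_{i\notin I}\neg\Diamond\Box z_i\Bigr).
\end{align*}
The translation $\phi^*$ of $\phi\in\SL$ leaves variables and connectives unchanged, and $([\sigma]\phi)^*=\Box(\size_\sigma\to\phi^*)$.

\begin{proposition}\label{prop.guard}
Let $x$ be a point of a basic frame $\F$ and let $V$ be a valuation.
\begin{enumerate}
\item $\gamma$ is true at $x$ iff $x$ has size $15$ and its final points can be listed as $o_1,\dots,o_{15}$ so that $o_i\in V(z_j)$ iff $i=j$.
\item In that case $\size_k$ is true at $y\in R[x]$ iff $y$ has size $k$. Hence $\phi^*$ and $\phi$ have the same truth value at each $y\in R[x]$.
\item $\gamma\to\phi^*$ is valid on $\F$ iff $\phi$ is true at every point of size $15$ under every valuation.
\end{enumerate}
\end{proposition}
\begin{proof}
Since every point sees a final point, $\Diamond\Box\psi$ is true at $y$ iff $y$ sees a final point at which $\psi$ is true. The conjuncts of $\gamma$ therefore provide $15$ distinct final points, and $x$ cannot see any more. This gives (1). It also shows that $\Diamond\Box z_i$ is true at $y\in R[x]$ iff $y$ sees $o_i$, which gives (2). Item (3) follows because the $z_i$ do not occur in $\phi$.
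\end{proof}

\subsection{The proof system}

Let $\Alt_k(\tau)$ be the formula $\bigwedge_{0\le i\le k}\langle\tau\rangle p_i\to\bigvee_{0\le i<j\le k}\langle\tau\rangle(p_i\land p_j)$. It is true at $y$ under all valuations iff $y{\cdot}\tau$ has at most $k$ elements.

\begin{definition}[The logic $\KhP$]
$\KhP$ is the least normal modal logic that contains $\mathbf{S4}$, $\ax{DEPTH}$, $\ax{WIDTH}$, and $\gamma\to\phi^*$ for each formula $\phi$ in the following table.
\end{definition}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\multicolumn{2}{l}{\textbf{Structural axioms}}\\
$\ax{GLUE}$ & $\dm{s}(\Kh_1p\land\Kh_2p\land\neg\Kh_0p)\to\dm{c}\bx{a}p$\\
$\ax{SPLIT}_i$ & $\bx{u}\bigl(\dm{hns}\bx{e_i r}p\to\bx{ln}\dm{s}\bx{e_0 r}p\bigr)$ \qquad $(i=1,2)$\\
$\ax{MERGE}$ & $\bx{u}\bigl(\dm{ln}(\dm{s}\bx{e_0 r}p\land\dm{s}\bx{e_0 r}q)\to\bx{hn}\dm{s}\bx{e_0 r}(p\land q)\bigr)$\\
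$\ax{TWO}$ & $\bx{c}\bigl(\dm{a}\top\land\Alt_2(\mathsf{a})\bigr)$\\
$\ax{TOP}$ & $\dm{a}p\to\bx{tn}\dm{ba}p$\\
$\ax{STEP}$ & $\dm{n}(q\land\dm{ba}p\land\dm{ba}\neg p)\to\dm{uhn}q$\\
$\ax{BAG}$ & $\bx{u}\bigl(\dm{hnba}p\to\dm{lnba}p\bigr)$\\
$\ax{NINE}$ & $\bx{u}\Alt_9(\mathsf{ln})$\\
\multicolumn{2}{l}{\textbf{Main axiom}}\\
$\ax{PIGEON}$ & $\dm{tn}\bx{s}\Kh_0p\to\dm{c}\bx{a}p$
\end{tabular}
\end{center}

The structural axioms are Sahlqvist formulas of $\SL$ (we read $\dm{a}\top$ as $\top\to\dm{a}\top$). The main axiom is not.

To spell out what the axioms say, fix a point $x$. A set $B$ is \textit{consistent} (at $x$) if there is no clash $c\in x\su{c}$ with $\Ans(c)\subseteq B$. The \textit{top ranks} are the members of $x\su{tn}$. A rank $\rho'$ is a \textit{child} of $\rho$ if there is a step $u\in x\su{u}$ with $\rho\in u\su{hn}$ and $\rho'\in u\su{ln}$. A family $\B$ of sets \textit{serves} $\rho$ if every $s\in\St(\rho)$ satisfies $\Kh_0B$ for some $B\in\B$, and a single set $B$ serves $\rho$ if $\{B\}$ does. Then:
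\[\begin{array}{|lcl|}
\hline
x\vDash\ax{PIGEON}&\iff&V(p)\text{ is inconsistent or serves no top rank}\\
\hline
\end{array}\]

\begin{proposition}\label{prop.fo}
The structural axioms are true at a point $x$ of a basic frame under all valuations iff the following conditions hold.
\begin{enumerate}
\item If $s\in x\su{s}$, $y_1\in\Res_1(s)$, $y_2\in\Res_2(s)$, and $\Ans(y_1)\cup\Ans(y_2)$ is consistent, then this union includes $\Ans(y)$ for some $y\in\Res_0(s)$.
\item If $\rho'$ is a child of $\rho$, $s\in\St(\rho)$ and $i\in\{1,2\}$, then $\Res_0(s')\subseteq\Res_i(s)$ for some $s'\in\St(\rho')$.
\item If $\rho'$ is a child of $\rho$ and $s_1,s_2\in\St(\rho')$, then $\Res_0(s)\subseteq\Res_0(s_1)\cap\Res_0(s_2)$ for some $s\in\St(\rho)$.
\item Each clash $c\in x\su{c}$ sees one or two answers.
\item $\Ans(x)\subseteq\Bag(\rho)$ for each top rank $\rho$.
\item If $\rho\in x\su{n}$ and $|\Bag(\rho)|\ge2$, then $\rho\in u\su{hn}$ for some $u\in x\su{u}$.
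\item If $u\in x\su{u}$ and $\rho\in u\su{hn}$, then $\Bag(\rho)\subseteq\bigcup_{\rho'\in u\su{ln}}\Bag(\rho')$.
\item $|u\su{ln}|\le 9$ for each $u\in x\su{u}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The conditions correspond to the axioms in the order listed. To derive them, let $p$ denote $\Ans(y_1)\cup\Ans(y_2)$ in $\ax{GLUE}$ and $\Res_i(s)$ in $\ax{SPLIT}_i$. In $\ax{MERGE}$, let $p$ and $q$ denote $\Res_0(s_1)$ and $\Res_0(s_2)$. In the remaining axioms use singletons.

Conversely, a valuation that makes an antecedent true includes the sets just mentioned, for suitable witnesses. The condition then supplies the consequent. For $\ax{GLUE}$, the conjunct $\neg\Kh_0p$ rules out the conclusion of (1), so the union is inconsistent. For $\ax{STEP}$, the conjuncts $\dm{ba}p$ and $\dm{ba}\neg p$ give two distinct members of the bag.
\end{proof}

Intuitively, (1)--(3) say that the states of a rank are the unions of two states of a child. Conditions (5)--(8) tie the number of answers to the number of times one can pass to a child.

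\subsection{The pigeonhole frames}

\begin{definition}[The frame $\F_m$]\label{def.fm}
For $m\ge1$, take a set $\Omega$ of $3^m$ \emph{worlds} and a set $N$ of $3^m-1$ \emph{names}. The frame $\F_m$ has final points $o_1,\dots,o_{15}$, a root that sees every point, and the following points, where different sorts are kept disjoint.
\begin{itemize}
\item The answers are the pairs $(w,\nu)\in\Omega\times N$.
\item The clashes are the sets $\{(w,\nu),(w',\nu)\}$ with $w\neq w'$. The resolutions are the sets of answers that include no clash. The bags are arbitrary sets of answers. Each of these sees its members.
\item For $S\subseteq\Omega$ and $i\le2$ there is an issue $e_i(S)$ of sort $\mathsf{e_i}$. It sees the resolutions that contain, for every $w\in S$, an answer of the form $(w,\nu)$.
\item The states are the pairs $(S_1,S_2)$ of subsets of $\Omega$. Such a state sees $e_0(S_1\cup S_2)$, $e_1(S_1)$ and $e_2(S_2)$.
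\item The ranks are the pairs $(j,Q)$ where $0\le j\le m$ and $Q$ is a bag with $|Q|\le 9^j$. Such a rank sees $Q$ and all states $(S_1,S_2)$ with $|S_1|,|S_2|\le 2^j$.
\item Each rank $\rho$ has a high pointer $h(\rho)$ and a low pointer $l(\rho)$, which see $\rho$. There is one top pointer, which sees the rank $(m,\Omega\times N)$.
\item The steps are the tuples of ranks $(\rho,\rho_1,\dots,\rho_9)$ with $\rho=(j+1,Q)$, $\rho_i=(j,Q_i)$ and $Q\subseteq Q_1\cup\dots\cup Q_9$. Such a step sees $h(\rho),l(\rho_1),\dots,l(\rho_9)$.
\end{itemize}
A point of sort $k$ also sees $o_1,\dots,o_k$. The order is the reflexive transitive closure of all this.
\end{definition}

Every listed arrow goes to a smaller sort or to a final point. Hence a point of sort $k$ has size $k$, the root is the only point of size $15$, and $\F_m$ is basic. There is no indirect path between two sorts that are joined by an arrow in the list above. So the sets $\Ans(y)$, $\Res_i(s)$, $\St(\rho)$, $\Bag(\rho)$, $u\su{hn}$ and $u\su{ln}$ are the intended ones for clashes and resolutions $y$, states $s$, ranks $\rho$ and steps $u$.

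As in \cite{WWW22}, the resolutions for a set of worlds are those common to all its members. Each world is resolvable, and so is each proper subset of $\Omega$, but no resolution works throughout $\Omega$.

\begin{proposition}[Soundness]\label{prop.sound}
$\KhP$ is valid on $\F_m$ for each $m\ge 1$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop.basic}, \ref{prop.guard} and \ref{prop.fo}, it suffices to check conditions (1)--(8) and $\ax{PIGEON}$ at the root.

For (1), if $y_1\cup y_2$ is consistent, it is itself a resolution for $S_1\cup S_2$. For (2) and (3), note that the children of $(j+1,Q)$ have first coordinate $j$. A set of at most $2^{j+1}$ worlds is the union of two sets of at most $2^j$ worlds, which gives (2). If $s_1$ and $s_2$ are states of a child, with unions $S$ and $S'$, then $(S,S')$ is a state of the parent whose resolutions are those common to $s_1$ and $s_2$. This gives (3). For (6), if a rank $(j,Q)$ has $|Q|\ge2$, then $j\geq1$ and $Q$ is the union of nine bags with at most $9^{j-1}$ elements each. The other conditions are immediate.

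Finally, suppose that $B$ serves the top rank. Then $B$ contains an answer $(w,\nu)$ for every $w\in\Omega$, because $(\{w\},\{w\})$ is a state of this rank. Two of these answers have the same name, so $B$ is inconsistent.
\end{proof}

\section{Canonicity of the logic}\label{sec.can}

Let $\langle W,R,\Adm\rangle$ be a descriptive frame on which $\KhP$ is valid. By Theorem \ref{thm.sahl} and Proposition \ref{prop.basic}, $\langle W,R\rangle$ is basic. Fix a point $x$ of size $15$. By Proposition \ref{prop.guard}, our task is to show that the structural axioms and $\ax{PIGEON}$ are true at $x$ under \textit{all} valuations.

The set $R[x]$ is a closed upset, and its clopen subsets are the traces of the sets in $\Adm$. Hence it is again a descriptive frame for $\KhP$, and its points keep their sizes. So we assume \textbf{throughout this section} that $W=R[x]$. In particular, $x{\cdot}\sigma$ is the set of all points of sort $\sigma$.

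\begin{proposition}\label{prop.adm}
Each set $x{\cdot}\sigma$ is admissible. Conditions (1)--(8) of Proposition \ref{prop.fo} hold at $x$, and no consistent admissible set serves a top rank.
\end{proposition}
\begin{proof}
The topology is Hausdorff and zero-dimensional, so we can let each $z_i$ denote a clopen set that contains the $i$th final point and none of the other fourteen. By Proposition \ref{prop.guard}, $\gamma$ is then true at $x$, and $\size_\sigma$ defines $x{\cdot}\sigma$. This set is therefore admissible.

It follows that each $y{\cdot}\sigma=R[y]\cap x{\cdot}\sigma$ is closed and that $\Adm$ is closed under $\langle\sigma\rangle$. Thus we have a descriptive frame for $\SL$. Keeping the values of the $z_i$ fixed, we see that all formulas in the table are true at $x$ under all admissible valuations. For $\ax{PIGEON}$ this is the last claim. For the structural axioms, apply Theorem \ref{thm.sahl} and Proposition \ref{prop.fo}.
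\end{proof}

The next lemma is the reason for stating the main axiom in terms of knowing how. It applies to the content of a single resolution, which is a closed set.

\begin{lemma}\label{lem.nbhd}
Every consistent closed set is included in a consistent admissible set.
\end{lemma}
\begin{proof}
Let $C$ be closed and consistent. Each clash $c$ sees an answer outside $C$. Choose a clopen set $U_c$ that contains this answer and is disjoint from $C$. The clopen sets $\dm{a}U_c$ cover the compact set $x\su{c}$, so finitely many of them do. Let $B$ be the complement of the union of the corresponding sets $U_c$. Then $B$ is admissible, $C\subseteq B$, and every clash sees an answer outside $B$.
\end{proof}

Next comes a graded form of the disjunction property. As in \cite{WWW22}, it is proved by merging two counterexamples. Here the merged state belongs to the next rank.

\begin{lemma}[Disjunction property]\label{lem.dp}
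Let $\rho'$ be a child of $\rho$. If $\B_1\cup\B_2$ serves $\rho$, then $\B_1$ serves $\rho'$ or $\B_2$ serves $\rho'$.
\end{lemma}
\begin{proof}
Suppose not. For $i=1,2$ choose $s_i\in\St(\rho')$ such that $s_i\nvDash\Kh_0B$ for all $B\in\B_i$. By condition (3) there is an $s\in\St(\rho)$ with $\Res_0(s)\subseteq\Res_0(s_1)\cap\Res_0(s_2)$. Then $s\nvDash\Kh_0B$ for all $B\in\B_1\cup\B_2$, a contradiction.
\end{proof}

For a \textit{single} consistent set, the rank that was lost can be recovered.

\begin{lemma}[Gluing]\label{lem.glue}
Let $\rho'$ be a child of $\rho$. If a consistent set $B$ serves $\rho'$, then it serves $\rho$.
\end{lemma}
\begin{proof}
Let $s\in\St(\rho)$. For $i=1,2$, condition (2) gives $s_i\in\St(\rho')$ with $\Res_0(s_i)\subseteq\Res_i(s)$. Since $B$ serves $\rho'$, there is a $y_i\in\Res_i(s)$ with $\Ans(y_i)\subseteq B$. The set $\Ans(y_1)\cup\Ans(y_2)$ is consistent because it is included in $B$. By condition (1), $s\vDash\Kh_0B$.
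\end{proof}

The main axiom says that for each consistent admissible set there is a state on which it fails. We can now exchange the quantifiers, provided that there are infinitely many answers.

\begin{proposition}[Unresolvable states]\label{prop.unres}
If $\Ans(x)$ is infinite, then each top rank has a state $s$ such that $\Ans(y)$ is inconsistent for every $y\in\Res_0(s)$.
\end{proposition}
\begin{proof}
Let $\rho_0$ be a top rank. By condition (5), $\Bag(\rho_0)$ is infinite. By conditions (6)--(8), every rank with an infinite bag has a child with an infinite bag. So there is an infinite sequence $\rho_0,\rho_1,\rho_2,\dots$ in which each rank is a child of the previous one. (It may contain repetitions.)

Towards a contradiction, suppose that each $s\in\St(\rho_0)$ has a resolution $y_s\in\Res_0(s)$ with $\Ans(y_s)$ consistent. This set is closed, so by Lemma \ref{lem.nbhd} it is included in a consistent admissible set $B_s$. The set of points satisfying $\Kh_0B_s$ is clopen and contains $s$. Since $\St(\rho_0)$ is compact, a finite family $\B$ of consistent admissible sets serves $\rho_0$. By condition (4) the empty set is consistent, so we may assume that $\B$ is non-empty. Choose $k$ with $|\B|\le2^k$.

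Split $\B$ into two parts with at most $2^{k-1}$ members each, unless it is already a singleton, in which case we take both parts to be $\B$. By Lemma \ref{lem.dp}, one part serves $\rho_1$. Repeating this with non-empty parts, after $k$ steps we obtain a single $B\in\B$ that serves $\rho_k$. By $k$ applications of Lemma \ref{lem.glue}, $B$ serves $\rho_0$. But $B$ is consistent and admissible, contrary to Proposition \ref{prop.adm}.
\end{proof}

\begin{theorem}[Canonicity]\label{thm.can}
$\KhP$ is canonical.
\end{theorem}
\begin{proof}
By Proposition \ref{prop.adm}, it remains to show that no consistent set $A$, admissible or not, serves a top rank. Whether $A$ is consistent, and which ranks it serves, depends only on $A\cap\Ans(x)$. If $\Ans(x)$ is finite, then some admissible set agrees with $A$ on $\Ans(x)$, and Proposition \ref{prop.adm} applies. If $\Ans(x)$ is infinite, then each top rank has a state $s$ as in Proposition \ref{prop.unres}, and $s\vDash\Kh_0A$ would make $A$ inconsistent.
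\end{proof}

\begin{remark}
The proof gives two different reasons for the main axiom: there are finitely many answers, or there is an unresolvable state. The second reason is first-order, but the first is not. The frames $\F_m$ have only the first reason, and we will see that any first-order theory which accommodates all of them has a model with neither.
\end{remark}

\section{Failure of elementarity}\label{sec.elem}

The states of the top rank of $\F_m$ are small compared with the supply of names. So we can resolve many of them in succession without running into a clash.

\begin{lemma}\label{lem.game}
Let $q\cdot2^{m+1}<3^m$ and let $\rho$ be the top rank of $\F_m$. There are functions $f_i:\St(\rho)^i\to W_{\F_m}$ for $1\le i\le q$ such that for all $s_1,\dots,s_q\in\St(\rho)$:
\begin{itemize}
\item $f_i(s_1,\dots,s_i)\in\Res_0(s_i)$ for each $i\le q$;
\item $\bigcup_{i\le q}\Ans(f_i(s_1,\dots,s_i))$ is consistent.
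\end{itemize}
\end{lemma}
\begin{proof}
Order the worlds and the names. Go through $s_1,s_2,\dots$, and give each world that appears for the first time the first unused name. Let $f_i(s_1,\dots,s_i)$ be the set of answers given up to and including stage $i$. Each state involves at most $2^{m+1}$ worlds, so at most $q\cdot2^{m+1}\le3^m-1$ names are needed.
\end{proof}

An elementary class for $\KhP$ need not contain the frames $\F_m$, so we have to lift this strategy along p-morphisms.

\begin{lemma}\label{lem.lift}
Let $x$ be a point of a basic frame, and let $\pi$ be a p-morphism from $R[x]$ onto $\F_m$. Then $x$ has size $15$, and $\pi[y{\cdot}\tau]=\pi(y){\cdot}\tau$ for every $y\in R[x]$ and every word $\tau$ of sorts. If $q\cdot2^{m+1}<3^m$, then $x$ has a top rank $\rho$ for which there are functions as in Lemma \ref{lem.game}.
\end{lemma}
\begin{proof}
Since $\pi$ is onto, $\pi(x)$ is the root. The image of a final point is final. If $\pi(y)$ sees a final point $o$, then $y$ sees a preimage of $o$, and any final point above this preimage is also mapped to $o$. Thus $\pi$ maps the final points seen by $y$ onto those seen by $\pi(y)$. As $x$ sees at most $15$ final points, $\pi$ is a bijection on them. Hence $\pi$ preserves sizes, and the equation follows from the p-morphism condition.

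In particular there is a $\rho\in x\su{tn}$, and $\pi(\rho)$ is the top rank of $\F_m$. Given $s_1,\dots,s_i\in\St(\rho)$, use the equation to choose $g_i(s_1,\dots,s_i)\in\Res_0(s_i)$ whose image is $f_i(\pi(s_1),\dots,\pi(s_i))$. Suppose that a clash $c\in x\su{c}$ had all its answers in $\bigcup_{i\le q}\Ans(g_i(s_1,\dots,s_i))$. Since $\Ans(\pi(c))=\pi[\Ans(c)]$, the clash $\pi(c)$ would contradict Lemma \ref{lem.game}.
\end{proof}

\begin{theorem}[Non-elementarity]\label{thm.elem}
$\KhP$ is not elementary.
\end{theorem}
\begin{proof}
Suppose that $\KhP$ is the logic of the class $\CC$ of all models of a first-order theory $\Theta$. Every frame in $\CC$ is basic. Note that having a given size is first-order definable, and hence so is membership in $y{\cdot}\tau$.

Add to the first-order language two constants $x,\rho$, and an $i$-ary function symbol $g_i$ for each $i\ge1$. Let $\Theta^+$ consist of $\Theta$, the sentence ``$x$ has size $15$ and $\rho\in x\su{tn}$'', and for each $q\ge1$ the sentence:
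\begin{quote}
$(\chi_q)$\quad For all $s_1,\dots,s_q\in\St(\rho)$, we have $g_q(s_1,\dots,s_q)\in\Res_0(s_q)$, and the set $\bigcup_{i\le q}\Ans(g_i(s_1,\dots,s_i))$ is consistent at $x$.
\end{quote}

We first show that $\Theta^+$ is finitely satisfiable. Given $q$, choose $m$ with $q\cdot2^{m+1}<3^m$. By Proposition \ref{prop.sound}, $\neg\delta_{\F_m}\notin\KhP$. So $\delta_{\F_m}$ is satisfiable at some point $x$ of some frame in $\CC$, and by Lemma \ref{lem.jf} there is a p-morphism from $R[x]$ onto $\F_m$. Lemma \ref{lem.lift} provides interpretations of $\rho$ and $g_1,\dots,g_q$ that make $\chi_1,\dots,\chi_q$ true, where the functions are extended arbitrarily to other arguments.

By compactness and the L\"owenheim--Skolem theorem, $\Theta^+$ has a \textit{countable} model. Its underlying frame $\G$ is in $\CC$, so it validates $\KhP$. By Proposition \ref{prop.guard}, the structural axioms and $\ax{PIGEON}$ are true at $x$ under all valuations. Enumerate $\St(\rho)$ as $s_1,s_2,\dots$, with repetitions if necessary, and put
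\[A=\bigcup_{i\ge1}\Ans(g_i(s_1,\dots,s_i)).\]
(If $\St(\rho)$ is empty, put $A=\emptyset$.) By the sentences $\chi_q$, the set $A$ serves $\rho$. By condition (4), each clash sees one or two answers. If they were in $A$, they would be in a finite initial part of the union, contrary to some $\chi_q$. So $A$ is consistent, and $\ax{PIGEON}$ is false at $x$ when $p$ denotes $A$. This is a contradiction.
\end{proof}

We can now state the answer to the question from the introduction.

\begin{theorem}\label{thm.main}
$\KhP$ is a decidable extension of $\Grz$ of finite depth. It is axiomatized over $\mathbf{K}$ by a single formula, and it is canonical but not elementary.
\end{theorem}
\begin{proof}
For the single formula, take the conjunction of the axioms. The last two claims are Theorems \ref{thm.can} and \ref{thm.elem}. Being canonical, $\KhP$ is Kripke complete. Its frames are basic, so it contains $\Grz$ by Theorem \ref{thm.be}(2). Transitive logics of finite depth have the finite model property \cite{Seg71}, and a finitely axiomatizable logic with this property is decidable.
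\end{proof}

A set of formulas that are both canonical and first-order definable axiomatizes an elementary logic. Hence no extension of the Sahlqvist class that keeps these two properties can capture all canonical formulas, even up to deductive equivalence.

\section{An intermediate logic}\label{sec.int}

Let $\IKhP=\{\alpha\mid T(\alpha)\in\KhP\}$ be the intuitionistic fragment of $\KhP$.

\begin{theorem}\label{thm.int}
$\IKhP$ is a decidable intermediate logic of finite depth. It is axiomatized over $\IPC$ by a single formula, and it is canonical but not elementary.
\end{theorem}
\begin{proof}
Decidability is inherited from $\KhP$. Let $\mathit{bd}_{15}$ be the usual intuitionistic formula that is valid on a poset iff all its chains have at most $15$ points. Its translation is valid on all basic frames, so $\mathit{bd}_{15}\in\IKhP$. By Theorems \ref{thm.be}(1) and \ref{thm.main},
\[\KhP=\Grz\oplus T[\IKhP].\tag{$\dagger$}\]

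For finite axiomatizability: the single axiom of $\KhP$ is derivable over $\Grz$ from finitely many members of $T[\IKhP]$. Hence $\KhP=\Grz\oplus T(\alpha)$ for some $\alpha\in\IKhP$. The logics $\IPC+\alpha$ and $\IKhP$ then have the same image under the bijection of Theorem \ref{thm.be}(1), so they are equal.

For canonicity: take an Esakia space on which $\IKhP$ is valid. As a modal descriptive frame it validates $T[\IKhP]$, because $\Box B$ is a clopen upset whenever $B$ is clopen. It also validates $\Grz$, and hence $\KhP$ by $(\dagger)$. By Theorem \ref{thm.can}, the underlying poset validates $\KhP$, and therefore $\IKhP$.

For non-elementarity: suppose that $\IKhP$ is the logic of an elementary class $\CC$ of posets, and let $M$ be the modal logic of $\CC$. The members of $\CC$ validate $\mathit{bd}_{15}$, so $M$ extends $\Grz$. The intuitionistic fragment of $M$ is $\IKhP$. By Theorem \ref{thm.be}(1), $M=\KhP$, which contradicts Theorem \ref{thm.elem}.
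\end{proof}

Since intermediate logics of finite depth are locally tabular (cf.\ \cite{CZ97}), the theorem has the following algebraic form.

\begin{corollary}
There is a finitely based, locally finite variety of Heyting algebras that is closed under canonical extensions, but is not generated by the algebras of upsets of any elementary class of posets.
\end{corollary}

\section{Related work}\label{sec.rel}

\subsection{Earlier work on Fine's problem}

The converse of Fine's theorem holds for several important families, such as the subframe and cofinal subframe logics above $\mathbf{K4}$ \cite{Fine85,Zak96}. The counterexamples in \cite{GHV04} use Erd\H{o}s's finite graphs of large girth and large chromatic number. They build on the modal expression of non-colourability, which goes back to Hughes \cite{Hughes90}. Further counterexamples, including monomodal ones above $\mathbf{K4}$, are given in \cite{GHV03}.

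The overall plan of our proof is the one of \cite{GHV04}. Finite descriptive frames are harmless, infinite ones acquire a first-order witness by compactness, and a limit of the finite frames refutes the logic. The parallel is as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Graph construction of \cite{GHV04} & The present construction\\
\hline
independent set & consistent set of answers\\
finite colouring & finite family serving a top rank\\
reflexive point & unresolvable state\\
large girth & small states (Lemma \ref{lem.game})\\
one axiom for each number of colours & one main axiom, with Lemmata \ref{lem.dp} and \ref{lem.glue}\\
\hline
\end{tabular}
\end{center}
The last row is what is new. In the graph construction, each number of colours is excluded by a separate axiom. In ours, the axiom that excludes one consistent set already excludes any finite family, once the frame has infinitely many answers.

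Two further ingredients are borrowed. Distinguishing sorts by the marker points they see is in the spirit of Thomason's simulations \cite{Thom75}; we count final points because $\mathbf{S4}$ has no non-trivial variable-free formulas. Violating the pigeonhole principle in a countable model by extending small partial injections is the method of Paris and Wilkie \cite{PW85}. Our use of it resembles the game arguments in \cite{HH02}.

\subsection{Comparison with the logic of knowing how}

From \cite{WWW22} we take the description of resolutions as objects shared by the worlds of a state and the notation for the resulting \textit{de re} operator, and our proof of the disjunction property by merging states resembles the one given there. That paper does not discuss canonicity, and its use of these ideas is different. There, every formula has finitely many potential resolutions and any two states can be merged, and the know-how operator can in the end be eliminated.

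Here, resolutions are points of the frame, and merging costs one rank. The distinction between $\F_m$ and an infinite descriptive frame is then exactly that the former runs out of ranks. Without this cost, Lemma \ref{lem.dp} could be iterated indefinitely on $\F_m$ too. Every frame would have an unresolvable state in each top rank, and the argument of Section \ref{sec.elem} would be lost.

\section{Conclusions}\label{sec.conc}

We have shown that the canonicity of a single formula need not come from any first-order property of frames, even for extensions of $\Grz$ and for intermediate logics of finite depth. The example states the pigeonhole principle in terms of knowing how. The \textit{de re} reading turns an arbitrary counterexample into finitely many admissible sets, and the disjunction property reduces these to one. Some questions remain.

\begin{itemize}
\item We made no attempt to minimize the constants. What is the least depth of a finitely axiomatizable intermediate logic that is canonical but not elementary, and how few variables suffice?
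\item Our frames have unbounded width. Does the converse of Fine's theorem hold for transitive logics of finite width?
\item Is there a natural syntactic class of canonical formulas that contains the axiom of $\KhP$? By Theorem \ref{thm.main}, its canonicity proof could not go through first-order correspondence.
\end{itemize}

\end{document}
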